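# Two heptagons suffice: Stone–Wales rotations connect all fullerene isomers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any two fullerenes with the same number of atoms are joined by Stone–Wales bond rotations through polytopes whose faces are pentagons and hexagons, apart from at most one quadrangle and either at most two heptagons or one octagon. The bound does not depend on the number of atoms. The proof uses no computer search.

## 1. Introduction

A *fullerene* is a simple 3-polytope whose faces are pentagons and hexagons. Fullerenes with the same number n of vertices are *isomers*. There are two basic questions about local operations on fullerenes: how to grow them, and how to turn one isomer into another.

**Growth** is well understood. No finite set of growth operations produces all fullerenes while staying among fullerenes [BGJ]. Buchstaber and Erokhovets [BE] showed that a finite set suffices if one quadrangle or one heptagon is allowed along the way.

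**Isomerization** is modelled by the *Stone–Wales rotation* [SW], which turns one edge through 90°. The two faces containing the edge each lose a side, and the two faces at its ends each gain one. The previous results are as follows.

* Rotations that stay among fullerenes do not suffice. They link icosahedral C₆₀ to only 1709 of the other 1811 isomers [AFMZ].
* The infinite family of generalized Stone–Wales operations of Babić et al. [Ba] does not suffice either. Bille, Buchstaber and Spodarev [BBS] construct infinitely many fullerenes to which none of them applies.
* Unrestricted rotations suffice, by Wagner's theorem [W]. Burton, Datta and Spreer [BDS] showed that one can stay among flag polytopes. Both proofs pass through normal forms with faces of size linear in n.
* Pathways through non-classical cages have been explored by computer for particular n; see [O].

To my knowledge, no bound independent of n was known for the number and size of the non-classical faces that are needed.

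**Theorem.** *Any two fullerenes with n vertices are joined by a sequence of Stone–Wales rotations through simple 3-polytopes, in each of which all faces are pentagons or hexagons except for*

* *at most one quadrangle, and*
* *either at most two heptagons or a single octagon.*

*This holds even if mirror images are distinguished. The length of the sequence can be bounded by a polynomial in n.*

In particular, suppose the energy of a cage is a sum of weights depending on the face sizes. Then the energy barrier between any two isomers is bounded independently of n.

The theorem is close to best possible. The quadrangle cannot be dropped, because tetrahedral C₂₈, one of the two isomers of that size, has no adjacent hexagons, so every rotation creates a quadrangle. At least one heptagon is needed for infinitely many n, because in icosahedral C₈₀, C₁₈₀, C₃₂₀, … every rotation creates one. So the least uniform bound on Σ max(size − 6, 0) is 1 or 2. I do not decide whether it is 1.

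**Method.** We regard a heptagon–pentagon pair as a dislocation, which glides by rotations and climbs by insertion of two atoms. This picture is standard in the physics of nanotubes [Y, DJWY]. We define moves on cages with at most two marked dislocations, and prove that equivalent cages with one dislocation remain equivalent after a growth step, wherever the growth takes place. The growth theorem of [BE] then gives the result by induction on n.

## 2. States and moves

### Dual notation

We work with simple triangulations of the oriented sphere. By Steinitz's theorem these are the duals of simple 3-polytopes. A rotation becomes a *flip*, which replaces an edge by the edge joining its two *apexes*, the third vertices of its two triangles. From now on a fullerene is a triangulation with all degrees 5 or 6, and we call such vertices pentagons and hexagons.

Let T_e be obtained from T by placing a new vertex u on the edge e and joining it to both apexes.

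Fix a vertex h, the *centre*, with neighbours v_i in cyclic order, where i is taken modulo d = deg h. The *fan* [i,j] consists of the triangles at h from v_i to v_j. The *split* ⟨i,j⟩ replaces this fan by a new vertex u joined to h, v_i, …, v_j. We use three immediate facts.

* Flipping hv_j in ⟨i,j⟩ gives ⟨i,j+1⟩, and flipping hv_i gives ⟨i−1,j⟩.
* Exchanging the names h and u identifies ⟨i,j⟩ with ⟨j,i+d⟩.
* ⟨i−1,i+1⟩ = T_e for e = hv_i.

We need two results from [BE], stated here in dual form.

**Theorem A** ([BE, §4.1]). *There is a family 𝓑 of triangulations containing all fullerenes, in which all degrees are 5 or 6 except for at most one 4 or 7. Each member is obtained from the icosahedron, within 𝓑, by operations of two kinds:*

1. *T ↦ T_e, where an apex of e has degree 4, or T is a fullerene and both apexes of e are pentagons;*
2. *T ↦ ⟨0,3⟩, where (deg h, deg v₀) is (7,5), or (6,4), or (6,5) with T a fullerene. The neighbours may be numbered in either direction.*

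Call a pentagon of a fullerene *exposed* if it has a hexagon neighbour, and *buried* otherwise.

**Theorem B** ([BE, §4.2]). *A fullerene other than the icosahedron that has a buried pentagon z is a (5,0)-nanotube. In particular, the five neighbours of z are surrounded by a ring of hexagons.*

### States

A *dart* is a directed edge h→p, with *tail* h and *head* p. A *state* is a triangulation with one or two darts satisfying the following conditions.

**(S1)** For each vertex v, the number

d\*(v) = deg v − #(tails at v) + #(heads at v)

is 5 or 6. We call v a *cone* if it is 5, and *flat* if it is 6.

**(S2)** If there are two darts, then either both heads are flat, or the darts form a path h→m→p with p flat. We allow p = h.

Two darts on the same edge are drawn side by side, and their order is part of the state. A two-dart state is *free* if both tails are flat. By (S2), both heads are then flat too.

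In a state all degrees are at least 4, at most one degree equals 4, and Σ max(deg v − 6, 0) ≤ 2. These are the restrictions in the Theorem.

### Steps

Choose a dart D = h→p and one of its sides. Let hpx be the triangle on that side, and let y be the other apex of hx.

* **Glide.** Suppose that no other dart lies on hx, or beside D on the chosen side. Flip hx and replace D by y→x, drawn on the inner side of the quadrilateral hpxy.
* **Pass.** Suppose that the other dart is p→h and lies on the chosen side of D. Keep the triangulation, replace D by x→p, and replace the other dart by p→x. Again D is the dart farther from the triangle hpx.

A glide or pass is a *step* of D, and it is permitted when the result satisfies (S2). The other dart is called *stationary*; its tail does not move. Steps preserve d\* and are reversible.

**Lemma 1.** *A permitted glide creates no double edge.*

*Proof.* Suppose it creates a double edge st. Cut along this 2-cycle, and in each part identify the two boundary edges. We get two simple triangulations, in which all vertices other than s and t have degree at least 4. Each therefore has at least five vertices, so in each the adjacent vertices s and t have degree sum at least 7.

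Before cutting, this sum was at most 14, by (S1). So equality holds: there are two darts, both tails lie in {s,t}, and neither head does.

Take a part containing a head. There s and t have degrees 3 and 4, and together they have three further neighbours a, b, c. These have degree at most 6. One of them is a head and so has degree at most 5. Deleting s and t leaves a simple triangulation with this property:

> Some face abc has degree sum at most 12, there are other vertices, and they all have degree 5 or 6.

There are other vertices because otherwise one of a, b, c had degree 3 before the deletion.

Take a smallest triangulation with this property. It has at least six vertices. If a has degree 3, delete it; the new face has degree sum at most 12 − 3 − 2 + 5 = 12. The same applies to b and c. Otherwise a, b, c all have degree 4, and their other neighbours form a triangle. Deleting a, b, c lowers each degree in this triangle by 2. Further vertices remain, since the triangulation is not the octahedron. Either way we get a smaller example, a contradiction. ∎

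### Equivalence

Call a triangulation *basic* if it carries a one-dart state. Call a state *reducible* if it has one dart, or has a cone tail, or has darts h→m→p with hmp a face.

The triangulation of a reducible state is basic. In the last case, replace the two darts by h→p. If one of two darts has a cone tail, then by (S2) some dart has a cone tail and a flat head, and deleting it preserves (S1).

Let ≈ be the equivalence relation on states generated by

* steps;
* replacing a reducible state by another reducible state on the same triangulation;
* orientation-preserving isomorphisms.

Write [S] for the class of S. A basic triangulation T has a well-defined class [T], that of its reducible states. Our aim is to prove that isomers have the same class.

In computations at a centre h, we abbreviate v_i to i, list the darts after the triangulation, and write ⇝ for one step. Every displayed glide can be checked with one rule: *flipping an edge ab with apexes c, e turns a→c into e→b.*

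## 3. Growing a dart

Let D = h→v₀ be the dart of a one-dart state S, or a dart with flat tail in a two-dart state S. Then deg h ≥ 6.

The fan [0,3] is *available* if no other dart lies on hv₁, on hv₂, or beside D on the side of the fan. The *growth* of D in this fan is the split ⟨0,3⟩, with D replaced by 3→u. The other dart stays on its edge. The fan [−3,0] is treated in the same way, and at least one of the two fans is available.

Growth preserves d\* at the old vertices and makes u flat. Any other dart has a flat head, by (S2). So the growth is a state.

For k = 0, …, 4, say that a free state has *type C_k* if its darts are h→v₀ and h→v_k. Here deg h = 8.

**Lemma 2.** *If both fans of D are available, the two growths are equivalent. In type C₃, all growths of both darts are equivalent.*

*Proof.* If deg h = 6, any other dart at h is 3→h. The two growths are then the same two-dart state, or one-dart states on the same triangulation.

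If deg h = 7, no other dart meets h. Then (⟨0,3⟩; 3→u) ⇝ (⟨0,4⟩; 4→h), and the latter is the growth in [4,7].

If deg h = 8, the type is C₄ or C₃. In type C₄,

(⟨0,3⟩; 3→u, h→4) ⇝ (⟨0,4⟩; 4→h, h→4) ⇝ (⟨0,4⟩; 4→u, u→4).

The second step is a pass. The mirror image of the first step joins the last state to the other growth.

In type C₃, the growth (⟨0,3⟩; 3→u, h→3) is reducible. So is the growth of the other dart in the same fan. For the fan [3,6] we have

(⟨3,6⟩; 6→u, h→0) ⇝ (⟨3,7⟩; 7→h, h→0) ≈ (⟨3,7⟩; 7→0) ⇝ (⟨3,8⟩; u→h),

and ⟨3,8⟩ = ⟨0,3⟩. The remaining fan is symmetric. ∎

Write **φ(S,D)** for the class of the growths of D. If the other dart has a cone tail, then the growth is reducible. Hence, with T the triangulation of S,

φ(S,D) = φ((T;D), D) when D has a flat tail and the other dart has a cone tail. (1)

**Lemma 3.** *The class φ(S,D) is preserved by:*

(a) *any step of the other dart, if D has a flat tail;*

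(b) *a glide of D in a one-dart state, or between free states, provided the fan of D on the side of the glide is available;*

(c) *a pass of D between free states.*

*Proof.* (a) Consider a glide first. Its quadrilateral shares no triangle with one of the two fans of D. Otherwise we would have deg h = 6 and flipped edge hv₃. But then h would be the head of the gliding dart, which is not on the flipped edge.

This fan is available before and after the glide, since the gliding dart borders its quadrilateral. So growth in this fan commutes with the glide.

For a pass, deg h = 6. Say that D changes from h→0 to h→1. Its available fan changes from [0,3] to [4,7], and the two growths are joined by

(⟨0,3⟩; 3→u, 0→h) ⇝ (⟨1,3⟩; 3→u, 1→u) ⇝ (⟨1,4⟩; 4→h, 1→u).

(b) The forward fan before the glide and the backward fan after it cover the same pentagon hv₀v₁v₂v₃. They give the same growth.

(c) Let D change from h→p to x→p, where p = v₀ and x = v₅. Then

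(⟨0,3⟩; 3→u, 0→h) ⇝ (⟨0,4⟩; 4→h, 0→h).

The last state is T_{hx}, with a dart from each apex to the new vertex. This description is symmetric in h and x, so the growth after the pass leads to the same state. ∎

Call a free state *tied* if its two darts have the same φ.

In type C₂, the *outer neighbours* of the darts h→0 and h→2 are v₋₁ and v₃, respectively. Each dart has an *inward* glide, which flips hv₁. It also has an *outward* glide, permitted exactly when its outer neighbour is flat.

A free state has *type P* if its darts are h→m→p, where h and p are the two apexes of an edge mm′. A permitted inward glide turns type C₂ into type P.

For both types define a state

Q = (T_e; h→u, h→u), where e = hv₁ in type C₂ and e = mm′ in type P.

An inward glide does not change Q.

**Lemma 4.**

(a) *States of types C₀, C₁ and C₃ are tied.*

(b) *In type C₂, if one dart has a flat outer neighbour, then the other dart has φ = [Q].*

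(c) *In type P, the dart m→p has φ = [Q].*

*Proof.* (a) Type C₃ is covered by Lemma 2. In type C₀,

(⟨0,3⟩; 3→u, h→0) ⇝ (⟨0,4⟩; 4→h, h→0).

Now glide h→0 by flipping hu. The resulting darts 4→h and 4→u are symmetric in h and u, so the other growth leads to the same state.

In type C₁,

(⟨1,4⟩; 4→u, h→0) ⇝ (⟨1,5⟩; 5→h, h→0) ⇝ (⟨0,5⟩; 5→h, u→1).

This joins the growth of h→1 in [1,4] to the growth of h→0 in [5,8].

(b) Let v₇ be flat. The growth of h→2 glides as follows:

(⟨2,5⟩; 5→u, h→0) ⇝ (⟨2,6⟩; 6→h, h→0).

Glide h→0 to 6→7 by flipping hv₇. Then glide 6→h to 7→0 by undoing that flip. Continue with

(⟨2,6⟩; 6→7, 7→0) ⇝ (⟨2,7⟩; u→h, 7→0) ⇝ (⟨2,8⟩; u→h, u→h) = Q.

All heads in this sequence are flat.

(c) Take the middle vertex as the centre, so that the darts are 4→h→0. Then

(⟨0,3⟩; 3→u, 4→h) ⇝ (⟨0,4⟩; 4→h, 4→h) = Q. ∎

## 4. The place of growth does not matter

**Proposition 5.** *All one-dart states on a basic triangulation T have the same value of φ.*

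*Proof.* The degrees of the tail and head are (7,4), (6,4), (7,5) or (6,5), and T determines which case occurs. In the first case the dart is unique.

**Step 1: turning around a head.** Let q be the vertex of degree 4 in case (6,4), or any pentagon if T is a fullerene. Take a neighbour h of q as centre, with v₀ = q. Then

(⟨0,2⟩; 2→u) ⇝ (⟨0,3⟩; 3→h).

The first triangulation is T_{hv₁}. If deg h = 5, the second is T_{hv₋₁}. If deg h = 6, the second is the triangulation of a growth of h→q, and the mirror glide joins it to T_{hv₋₁}.

Hence all T_e with apex q, and all growths of darts with head q, lie in one class **γ(q)**. This settles case (6,4).

**Step 2: case (7,5).** We compare darts from the vertex h of degree 7 to two pentagons at cyclic distance k around h.

If k = 3, they have growths on the same triangulation. If k = 1, let the pentagons be v₀ and v₋₁. Then

(⟨0,3⟩; 3→u, 0→−1) ⇝ (⟨−1,3⟩; 3→u, u→h). (2)

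Both states are reducible, and ⟨−1,3⟩ = ⟨3,6⟩ is the triangulation of a growth of h→−1.

If k = 2, let the pentagons be v₀ and v₂. If v₁ is a pentagon, use the case k = 1 twice. Otherwise both darts glide, by flipping hv₁, to darts with head v₁ on the same fullerene. Now apply Lemma 3(b) and Step 1.

**Step 3: nearby pentagons.** It remains to treat a fullerene T, which is not the icosahedron since it is basic. Write q ∼ q′ if γ(q) = γ(q′). We must show that all exposed pentagons are related.

(i) *Pentagons that are non-consecutive neighbours of one vertex are related.* They are either the two apexes of an edge or opposite neighbours of a hexagon. In both cases their classes contain a common triangulation.

(ii) *Pentagons adjacent to the same hexagon h are related.* By (i) we may assume that they are v₀ and v₋₁. The step

(⟨0,3⟩; 3→h, 0→−1) ⇝ (⟨−1,3⟩; 3→h, u→h)

joins two reducible states, since v₀ and u are cones. The first lies in γ(v₀). The second is a state on T_{hv₄}, so it lies in γ(v₋₁).

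(iii) *Adjacent exposed pentagons q, q′ are related.* By (ii) we may assume that the apexes v, v′ of qq′ are pentagons. Let the neighbours of q be q′, v, a, b, v′ in order. If only one of a, b is a hexagon, the other is related to q by (ii) and to q′ by (i). Otherwise q ∼ v by (ii). The same argument at q′ gives q′ ∼ q or q′ ∼ v. This proves (iii).

**Step 4: distant pentagons.** Suppose there are unrelated exposed pentagons q, q′, and choose them at minimal graph distance r. By Step 3, r ≥ 3.

No pentagon z is at distance less than r from both. For exposed z this follows from minimality. If z is buried, its neighbours are exposed by Theorem B and mutually related by (i). One of them is at distance less than r from q, and one is at distance less than r from q′. This again contradicts minimality.

So the interior vertices of every shortest path from q to q′ are hexagons. At each of them the path goes straight or turns by ±60°. Label its edges by integer directions accordingly.

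Moving a turn across its rhombus gives another shortest path, with two consecutive directions exchanged. We can therefore sort the directions. If three directions occurred, further exchanges would make two consecutive directions differ by 2, giving a shortcut. So the sorted path has at most one turn. If possible, choose q, q′ and the path so that it has a turn.

*Case A: there is a turn.* Reversing the path if necessary, use lattice coordinates in which it runs from q = (0,0) through (α,0) to q′ = (α,β), with α ≥ 2 and β ≥ 1. Each unit cell has the diagonal (i+1,j)(i,j+1).

Rhombus moves produce the row of cells [0,α]×[0,1] and the column [α−1,α]×[0,β]. All their vertices lie on shortest paths, so all except q and q′ are hexagons. They are distinct: (i,j) is at distance i+j from q, and those at equal distance are adjacent.

The dart D₁ = (0,1)→q glides along the row, through the positions (i,1)→(i,0).

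Suppose that β ≥ 2. The dart D₂ = (α−1,β)→q′ glides down the column, through the positions (α−1,j)→(α,j). Put both darts on T, and glide them until both tails are at (α−1,1). The resulting state S has type C₂. Its outer neighbours (α−2,0) and (α,2) are flat, so S is tied by Lemma 4(b).

Now glide D₁ back, delete it, and glide D₂ back. By Lemma 3(a), equation (1) and Lemma 3(b), φ(S,D₂) = γ(q′). Likewise φ(S,D₁) = γ(q). Hence q ∼ q′, a contradiction.

Suppose instead that β = 1. Put v = (α−1,1) and w = (α−2,1). Glide D₁ alone until its tail is v, and call the resulting triangulation T′. By Lemma 3(b) and Step 2, the dart v→q′ on T′ has φ = γ(q).

Return to T and split v along the straight path wvq′. Call the halves v⁻ and v⁺, with v⁻ on the side of the row. This triangulation lies in γ(q′). With the darts D₁ and w→v⁺ it is a reducible state, in which v⁻ is a cone.

The same glides as before bring the tail of D₁ to v⁻. The final state is reducible, and its triangulation is that of a growth of v→q′ on T′. Again q ∼ q′, a contradiction.

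*Case B: no choice has a turn.* Let the path be q = a₀, …, a_r = q′, and let w_i be the left apex of a_i a_{i+1}.

The vertices w₁, …, w_{r−2} are at distance less than r from both ends, so they are hexagons. If w₀ were a pentagon, it would be related to q by (ii), and w₀a₁…a_r would be a choice with a turn. So w₀ is a hexagon, and so is w_{r−1}.

Extend the straight path w₀…w_{r−1} straight by one edge at each end. Its edges e₀, …, e_r have a₀, …, a_r as apexes. Let K_i be the state on T_{e_i} with a dart from each apex to the new vertex. At the centre w_i, two glides join K_i to K_{i+1}:

(⟨−1,1⟩; −1→u, 1→u) ⇝ (⟨−1,2⟩; −1→u, 2→h) ⇝ (⟨−2,2⟩; −2→h, 2→h).

The states K₀ and K_r have the cone tails q and q′. So they are reducible and lie in γ(q) and γ(q′). This is the final contradiction. ∎

Write **Φ(T)** for the common value in Proposition 5.

**Lemma 6.** *Let S be a free state on T.*

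(a) *If its darts are h→m→p with hmp a face, then both have φ = Φ(T).*

(b) *If its darts are h₁→p and h₂→p with h₁h₂p a face, then S is tied.*

*Proof.* (a) For h→m, use the glide (2) with m = v₀ and p = v₋₁. It joins a growth of h→m to a reducible state on the triangulation of a growth of h→p.

For the second dart, take the middle vertex as centre, so that the darts are 5→h→0. Then

(⟨0,3⟩; 3→u, 5→h) ⇝ (⟨0,4⟩; 4→h, 5→h).

Glide 4→h by flipping v₄v₅, and let z be the other apex of that edge. The darts become z→5→h and lie on a face, so the state is reducible. The neighbours of h are now v₅, v₀, u, v₄, z. So this is the triangulation of a growth of v₅→v₀ on T, with h as the new vertex.

(b) Either dart can glide by flipping h₁h₂, giving a reducible state on the same triangulation T′. The stationary dart then has φ = Φ(T′), by (a) or by (1). Apply Lemma 3(a). ∎

## 5. Growth respects equivalence

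We now show that Φ(T) depends only on [T]. In this section vertices are labelled, and the two darts keep their names D₁, D₂ under steps. Write φ_i for φ(·,D_i).

A glide between types C₂ and P is *irregular* if, in the C₂ state, the outer neighbour of the stationary dart is a cone. All other steps between free states are *regular*. A step from a free state to a non-free state is *absorbing*; it puts the tail of the moving dart on a cone.

**Regular steps preserve both φ₁ and φ₂.** Lemma 3 covers everything except the moving dart in a glide whose forward fan is unavailable. In such a glide the other dart lies on hy, so it is an inward glide or the reverse of one. Lemma 4(b,c) then shows that the moving dart has φ = [Q] at both ends.

A *component* is a class of free states connected by regular steps. If one of its states is tied, then all are, and we call the component tied.

We will use the following observation twice.

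(∗) *In a state of type P, suppose that the glide of h→m flipping hm′ is permitted. Then it is absorbing, or the component is tied.*

Indeed, this glide gives a dart y→m′. If y is flat, then gliding m→p by flipping mm′ gives type C₀, and both glides are regular.

**Lemma 7.** *Let S lie in a component that is not tied. Let σ₁, σ₂ be steps of D₁, D₂ from S, each regular or absorbing.*

(a) *If both are regular, there is a state reached from σ₁S by a regular step of D₂, and from σ₂S by a regular step of D₁.*

(b) *If σ₁ is absorbing and σ₂ is regular, then D₁ has an absorbing step from σ₂S, with one possible exception. In the exception, σ₂ is the reverse of an inward glide, and in the C₂ state σ₂S the outer neighbour of D₂ is a cone.*

(c) *They are not both absorbing.*

*Proof.* We distinguish three situations.

**1. Two glides whose quadrilaterals share no triangle.** The glides commute. All heads involved are flat, so we get a square of four states. This gives (b).

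In (a), suppose that a side of the square joins types C₂ and P. At its C₂ corner, the other side is an outward glide of the stationary dart. So that dart has a flat outer neighbour, and the side is regular.

For (c), suppose both glides are absorbing. Let T₁, T₂, T₁₂ be the triangulations after σ₁, after σ₂, and after both. By Lemma 3(a) and (1), φ₂(S) = Φ(T₁). Deleting D₁ from σ₁S and gliding D₂ shows that Φ(T₁) = Φ(T₁₂). Symmetrically φ₁(S) = Φ(T₁₂). So S is tied, a contradiction.

**2. One step is a pass, or both steps flip the same edge and the heads are distinct.** Up to exchanging the darts, both steps then belong to the following cycle of four configurations in a quadrilateral hpxy.

| diagonal | D₁ | D₂ |
|---|---|---|
| hx | h→p | p→h |
| hx | h→x | x→h |
| hx | y→x | x→y |
| py | y→x | p→h |

The steps around the cycle are a pass of D₂, a pass of D₁, a glide of D₂ and a glide of D₁.

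The vertices h and x are flat: either S is the second row, or the fourth row is known to be a state. So all four rows are states. Each step of D₁ exchanges its tail between h and y, and each step of D₂ exchanges its tail between x and p. This gives (a) and (b).

If both steps are absorbing, then p and y are cones and S is the second row. Both steps are then passes, which keep the triangulation T. So φ₁(S) = φ₂(S) = Φ(T), a contradiction.

**3. Any other two glides whose quadrilaterals share a triangle t.** Let the triangles of σ_i be h_i p_i x_i and h_i x_i y_i. Then t contains h₁ and h₂. Up to exchanging the darts, there are four cases.

* *h₁ = h₂.* The type is C₂ or C₃, and each dart glides towards the other. Type C₃ is tied. In type C₂ neither glide is absorbing, so both are regular. Then both outer neighbours are flat, and S is tied by Lemma 4(b).

* *h₂ = p₁.* We have h₁ ≠ p₂, because darts on one edge glide to opposite sides. We have h₁ ≠ x₂, because σ₂ cannot flip the edge of D₁. So h₁ = y₂. Thus S has type P with m′ = x₁ = x₂, and σ₂ is the reverse of an inward glide; in particular σ₂ is not absorbing. By (∗), σ₁ is absorbing, so y₁ is a cone. In σ₂S this vertex is the outer neighbour of D₂. This is the exception in (b).

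* *h₂ = y₁ and h₁ ≠ p₂.* Here t = h₁x₁h₂, and σ₁ is a regular glide to h₂→x₁. According as x₁ is p₂, x₂ or y₂, the result has type C₀, C₁ or C₃. So the component is tied.

* *h₂ = x₁ and h₁ = x₂.* Both glides flip h₁h₂. Since we are not in situation 2, we have p₁ = p₂. So S is tied by Lemma 6(b).

Only the second case is compatible with the hypothesis. ∎

**Lemma 8.** *If each of D₁ and D₂ has an absorbing step from some state of a component, then the component is tied.*

*Proof.* Suppose not. Take a shortest path of regular steps from a state S where D₁ has an absorbing step to a state S′ where D₂ has one. By Lemma 7(c) the path is nonempty. By Lemma 7(a) we may exchange consecutive steps of different darts.

By symmetry, assume that the path contains a step of D₂, and move the first such step to the front. By minimality we are in the exception of Lemma 7(b). So this step leads to a C₂ state H in which the outer neighbour of D₂ is a cone.

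The only step of D₂ from H leads back to S. Hence H ≠ S′. Also the path has no second step of D₂, since we could move it to second place and cancel.

The path therefore contains a step of D₁. The same argument from the other end shows that there is exactly one, and that it is an inward glide from H to S′. This glide is irregular, because the outer neighbour of D₂ in H is a cone. This is a contradiction. ∎

**Proposition 9.** *If T and T′ are basic and [T] = [T′], then Φ(T) = Φ(T′).*

*Proof.* We define a class Ψ on certain states.

* On a reducible state, Ψ is Φ of its triangulation.
* A C₂ state whose outer neighbours are both cones is a component by itself and has no absorbing step. There we put Ψ = [Q].
* On any other tied component, Ψ = φ₁ = φ₂.
* On a component in which some dart has an absorbing step, Ψ is φ of the other dart.

These rules are consistent by Lemmas 6(a) and 8. It suffices to check that if Ψ is defined at one end of a generating move of ≈, then it is defined at the other end and has the same value.

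This is clear for isomorphisms, changes of reducible state, and regular steps. For one-dart glides it is Lemma 3(b). Three cases remain.

*The stationary dart has a cone tail.* Both states are reducible. A pass keeps the triangulation. In a glide the stationary dart has a flat head, since otherwise, by (S2), this head would be the tail of the moving dart both before and after. Delete the stationary dart and apply Lemma 3(b).

*The stationary dart D has a flat tail, and at least one end is not free.* At a non-free end, Ψ = φ(·,D) by (1). At a free end the step is absorbing, so Ψ = φ(·,D) by definition. Apply Lemma 3(a).

*The step is irregular.* First let B be any state of type P obtained by an inward glide. Its vertex m′ was a head in the C₂ state, so it is flat, and the glide in (∗) is permitted. By (∗) and Lemma 4(c), Ψ(B) is defined and equals [Q].

Now let H be the C₂ end of the irregular step. If both its outer neighbours are cones, then Ψ(H) = [Q] by definition. Otherwise the other inward glide from H is regular. It leads to a state B as above with the same Q, so again Ψ(H) = [Q]. ∎

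## 6. Proof of the Theorem

We show by induction on N ≥ 13 that all members of 𝓑 with N vertices are basic and have the same class.

For N = 13, every member is T_e with T the icosahedron. These are all isomorphic by rotations. A dart from an apex to the new vertex shows that they are basic.

Let T⁺ be a member with N+1 vertices, obtained from a member T by an operation of Theorem A. By induction T is basic. Then T⁺ is basic and

[T⁺] = Φ(T).

For operation 2 this is the definition of Φ. For operation 1 it follows from Step 1 of Proposition 5. Here, if T is a fullerene, both apexes of e are exposed by Theorem B.

By induction and Proposition 9, Φ(T) is the same for all members T with N vertices. This completes the induction.

Thus any two isomers are joined by flips through triangulations of states. These are simple by Lemma 1, and their degrees obey the required bounds by (S1) and (S2). All identifications preserved orientation, so the result also holds when mirror images are distinguished.

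For the length bound, it is enough to show that only polynomially many triangulations with N vertices carry a state, since a shortest path repeats none of them.

Make every triangle equilateral with side 1. The resulting flat cone metric has at most 16 singular points and diameter O(N). Take a Delaunay triangulation on the singular points; see [BS]. It has boundedly many edges, hence boundedly many possible combinatorial types.

Each edge is a chord of an immersed disc without singular points in its interior, so it has length O(N). It develops to a vector of the triangular lattice, so its squared length is an integer. This leaves polynomially many metrics. The metric and the lattice vector of one Delaunay edge determine the original triangulation. ∎

## References

[AFMZ] S. J. Austin, P. W. Fowler, D. E. Manolopoulos, F. Zerbetto, *The Stone–Wales map for C₆₀*, Chem. Phys. Lett. 235 (1995).

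[Ba] D. Babić et al., *Generalized Stone–Wales transformations*, Molecular Simulation 14 (1995).

[BBS] A. Bille, V. Buchstaber, E. Spodarev, *Some open mathematical problems on fullerenes*, arXiv:2410.19322.

[BDS] B. A. Burton, B. Datta, J. Spreer, *Flip graphs of stacked and flag triangulations of the 2-sphere*, Electron. J. Combin. 29(2) (2022); arXiv:1701.05144.

[BE] V. M. Buchstaber, N. Yu. Erokhovets, *Finite sets of operations sufficient to construct any fullerene from C₂₀*, Structural Chemistry 28 (2017); arXiv:1611.05298. Proofs of the two results quoted here are given in *Fullerenes, polytopes and toric topology*, arXiv:1609.02949.

[BGJ] G. Brinkmann, J. E. Graver, C. Justus, *Numbers of faces in disordered patches*, J. Math. Chem. 45 (2009).

[BS] A. I. Bobenko, B. A. Springborn, *A discrete Laplace–Beltrami operator for simplicial surfaces*, Discrete Comput. Geom. 38 (2007).

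[DJWY] F. Ding, K. Jiao, M. Wu, B. I. Yakobson, *Pseudoclimb and dislocation dynamics in superplastic nanotubes*, Phys. Rev. Lett. 98 (2007).

[O] E. Ōsawa, H. Ueno, M. Yoshida, Z. Slanina, X. Zhao, M. Nishiyama, H. Saito, *Combined topological and energy analysis of the annealing process in fullerene formation*, J. Chem. Soc., Perkin Trans. 2 (1998).

[SW] A. J. Stone, D. J. Wales, *Theoretical studies of icosahedral C₆₀ and some related species*, Chem. Phys. Lett. 128 (1986).

[W] K. Wagner, *Bemerkungen zum Vierfarbenproblem*, Jahresber. Deutsch. Math.-Verein. 46 (1936).

[Y] B. I. Yakobson, *Mechanical relaxation and "intramolecular plasticity" in carbon nanotubes*, Appl. Phys. Lett. 72 (1998).
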